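# Small nowhere constant and pseudo-open images: direct proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short direct proofs of the two main theorems of Juhász, Soukup and Szentmiklóssy on nowhere constant and pseudo-open images of small weight, including both sharpness statements. To obtain a nowhere constant map, we add real-valued functions one at a time for as long as some fibre has non-empty interior. These interiors form a tree, and its size bounds the number of functions used.

## 1. The theorems

Spaces are non-empty and Hausdorff, and maps are continuous. A space is *crowded* if it has no isolated points. A map is *nowhere constant* if all its fibres have empty interior. It is *pseudo-open* if preimages of nowhere dense sets are nowhere dense or, equivalently, if preimages of dense open sets are dense. A nowhere constant image is automatically crowded, since the fibre over an isolated point is open.

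We write $w$ for weight and $d$ for density. The cardinal $\hat c(X)$ is the least $\kappa$ such that $X$ has no family of $\kappa$ disjoint non-empty open sets. In a crowded space, repeated splitting gives infinitely many disjoint non-empty open sets inside any non-empty open set. Thus $\hat c(X)$ is uncountable for crowded $X$. It is also regular, by the classical theorem of Erdős and Tarski [2].

Let $\kappa$ be regular and uncountable. A *$\kappa$-Suslin tree* is a tree of size $\kappa$ with no chain or antichain of size $\kappa$. Such a tree necessarily has height $\kappa$. As in [6], a *$\kappa$-Suslin line* is a crowded linearly ordered space $L$ with $\hat c(L)=\kappa\le d(L)$.

The following theorems are due to Juhász, Soukup and Szentmiklóssy [6].

**Theorem A.**

1. *Every crowded Tychonoff space $X$ has a crowded Tychonoff nowhere constant image of weight at most $\hat c(X)$.*
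2. *For each regular uncountable $\kappa$, the following are equivalent:*
   - (a) *every crowded Tychonoff $X$ with $\hat c(X)=\kappa$ has such an image of weight less than $\kappa$;*
   - (b) *there is no $\kappa$-Suslin line;*
   - (c) *there is no $\kappa$-Suslin tree.*

**Theorem B.**

1. *Every crowded Tychonoff space $X$ has a crowded Tychonoff pseudo-open image of weight at most $2^{<\hat c(X)}$.*
2. *Under Martin's axiom there is a crowded ccc Tychonoff space all of whose crowded Hausdorff pseudo-open images have weight at least $\mathfrak c$.*

### Previous proofs and what is new

The only earlier proofs I know are those of [6]. The contribution here is a simpler proof, which uses no result of that paper.

- **Theorem A.** The proof in [6] builds a shattering tree level by level and verifies by a second transfinite induction that it shatters the space. It then bounds a splitting number, refines a splitting family into basic open sets, and extracts a map (2.4 and 3.3–3.5). The converse also passes through splitting numbers. Here one recursion produces the map itself, and the map is nowhere constant by the stopping rule. Neither direction needs an auxiliary cardinal function.

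- **Theorem B(1).** The proof in [6, 4.1] uses an elementary submodel. We keep the idea of closing off, but close under one explicit operation. The verification then reduces to the fact that a continuous function vanishing on a dense set is zero.

- **Theorem B(2).** The proof in [6, 4.2–4.7] uses funnels, the small transversal property, maximal centred families, the density topology, and a theorem of Hajnal and Juhász [3] on $\sigma$-centredness under Martin's axiom. We keep the idea of using a measure and replace these steps by one Baire category argument. This needs Martin's axiom only for a countable poset, and it gives the lower bound $\operatorname{cov}(\mathcal M)$ in ZFC.

The methods have classical sources. The recursion is modelled on the construction of a Suslin tree from a Suslin line, one interval at a time ([9]; see [8, II.5.13]). A related tree argument bounds the weight of continua in [1]. Locally constant functions on nowhere separable ordered spaces are studied in [4]. The closure condition in Section 3 is akin to the skeletal families of [7]. Section 4 adapts the usual proof that sets of reals of size less than $\operatorname{cov}(\mathcal M)$ have strong measure zero.

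**Notation.** For a set $F$ of continuous real-valued functions on $X$, put
$$e_F(x)=(f(x))_{f\in F},\qquad Y_F=e_F[X]\subseteq\mathbb R^F.$$
The space $Y_F$ is Tychonoff. Its *basic* open sets are obtained by restricting finitely many coordinates to rational open intervals. In particular, $w(Y_F)\le |F|+\omega$.

## 2. Proof of Theorem A

### Part (1) and (c) ⇒ (a)

Let $\kappa=\hat c(X)$. We choose continuous functions $f_\alpha:X\to\mathbb R$ recursively. At stage $\alpha$, consider the map $(f_\xi)_{\xi<\alpha}:X\to\mathbb R^\alpha$. If it is nowhere constant, stop. Otherwise, let $U_\alpha$ be the non-empty interior of one of its fibres, and choose $f_\alpha$ non-constant on $U_\alpha$. This is possible because $X$ is crowded and Tychonoff.

If $\alpha<\beta$ and $U_\alpha$ meets $U_\beta$, then
$$U_\beta\subseteq U_\alpha\qquad\text{and}\qquad U_\alpha\setminus\overline{U_\beta}\ne\emptyset. \tag{$*$}$$
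The inclusion holds because the fibres at stage $\beta$ refine those at stage $\alpha$. The difference is non-empty because $f_\alpha$ is constant on $\overline{U_\beta}$ but not on $U_\alpha$.

By $(*)$, the sets $U_\alpha$ are distinct and form a tree $T$ under reverse inclusion: the predecessors of any node are ordered as their indices are. An antichain of $T$ consists of disjoint open sets, so it has size less than $\kappa$. The same bound holds for chains, since a chain $(U_{\alpha_i})_{i<\kappa}$ with increasing indices would give $\kappa$ disjoint non-empty open sets $U_{\alpha_i}\setminus\overline{U_{\alpha_{i+1}}}$.

Thus $T$ has at most $\kappa$ levels, each of size less than $\kappa$, and so $|T|\le\kappa$. The recursion therefore stops before $\kappa^+$. It yields a set $F$ of $|T|$ functions for which $e_F$ is nowhere constant. Then $Y_F$ is crowded and $w(Y_F)\le\kappa$. If there is no $\kappa$-Suslin tree, then $|T|<\kappa$, and so $w(Y_F)<\kappa$. ∎

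### (a) ⇒ (b)

Linearly ordered spaces are Tychonoff, so the following lemma suffices.

**Lemma 1.** *Let $\kappa$ be regular and uncountable, and let $L$ be a linearly ordered space with $\hat c(L)\le\kappa$. If $f:L\to Y$ is nowhere constant and $w(Y)<\kappa$, then $d(L)<\kappa$.*

*Proof.* Fix a base $\mathcal B$ of $Y$ of size less than $\kappa$. For each $B\in\mathcal B$, the convex components of $f^{-1}[B]$ are disjoint open sets, so there are fewer than $\kappa$ of them. Pick a point in each. By regularity, fewer than $\kappa$ points are picked in all.

We show that these points are dense. A non-empty open interval $J$ is not covered by finitely many fibres, since the fibres are nowhere dense. So $J$ contains points $a<b<c$ with distinct images. Choose $B\in\mathcal B$ containing $f(b)$ but neither $f(a)$ nor $f(c)$. The component of $f^{-1}[B]$ containing $b$ lies in $(a,c)\subseteq J$, and it contains a picked point. ∎

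The remaining implication (b) ⇒ (c) is the classical construction of a Suslin line from a Suslin tree, which [6] takes as known. For completeness it is proved in the appendix.

## 3. Proof of Theorem B(1)

Let $\kappa=\hat c(X)$ and $\lambda=2^{<\kappa}\ge\kappa$. Since $\kappa$ is regular, $\lambda^{<\kappa}=\lambda$. Indeed, $\lambda$ counts the subsets of $\kappa$ of size less than $\kappa$, and a sequence of fewer than $\kappa$ such sets is coded by a subset of $\kappa\times\kappa$ of size less than $\kappa$.

For every non-dense open $G\subseteq X$, use complete regularity to fix a continuous $h_G:X\to\mathbb R$ that vanishes on $G$ but is not identically zero. Enlarge the family of functions from Section 2 to a family $F$ closed under the following rule:

> If $V$ is a union of fewer than $\kappa$ basic open sets of $Y_F$ and $G=e_F^{-1}[V]$ is not dense, then $h_G\in F$.

Each such $G$ is described by fewer than $\kappa$ functions and rational intervals. Hence one round of applying the rule to a family of size at most $\lambda$ adds at most $\lambda^{<\kappa}=\lambda$ functions. By regularity, $\kappa$ rounds suffice, with unions taken at limits. So we can arrange $|F|\le\lambda$.

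Then $w(Y_F)\le\lambda$. The map $e_F$ is still nowhere constant, so $Y_F$ is crowded.

Let $D\subseteq Y_F$ be dense and open. Take a maximal disjoint family of non-empty basic open subsets of $D$. Its union $V$ is dense in $Y_F$. The family has fewer than $\kappa$ members, because their preimages are disjoint non-empty open sets.

Suppose that $G=e_F^{-1}[V]$ is not dense. Then $h_G\in F$. The corresponding coordinate function on $Y_F$ vanishes on the dense set $V$, and hence everywhere. This means $h_G=0$, a contradiction. Therefore $e_F^{-1}[D]\supseteq G$ is dense, and $e_F:X\to Y_F$ is pseudo-open. ∎

## 4. Proof of Theorem B(2)

Recall that $\operatorname{cov}(\mathcal M)$ is the least number of dense open subsets of $\omega^\omega$ with empty intersection. Martin's axiom, applied to the countable poset $\omega^{<\omega}$, gives $\operatorname{cov}(\mathcal M)=\mathfrak c$.

Let $X$ be the Stone space of the Lebesgue measure algebra $(\mathbb A,\mu)$ of $[0,1]$. The algebra $\mathbb A$ is complete and atomless, so the compact space $X$ is crowded. Identify $\mathbb A$ with the clopen algebra of $X$.

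For open $U\subseteq X$, let $s(U)$ be the supremum in $\mathbb A$ of the clopen subsets of $U$. This is the smallest clopen set containing $U$. Hence $s(\bigcup_nU_n)=\bigvee_ns(U_n)$, and $s(U)=X$ when $U$ is dense. Also, $s$ preserves disjointness, since meets distribute over suprema. So $m(U)=\mu(s(U))$ has the following properties:

- $m$ is countably subadditive, and additive on disjoint open sets;
- $0<m(U)\le1$ for every non-empty open $U$;
- $m(U)=1$ for every dense open $U$.

In particular, $X$ is ccc. Theorem B(2) now follows from this ZFC statement.

**Proposition 2.** *If $f$ is a pseudo-open map of this space $X$ onto a crowded Hausdorff space $Y$, then $w(Y)\ge\operatorname{cov}(\mathcal M)$.*

*Proof.* The function $\nu(V)=m(f^{-1}[V])$ has the same three properties on $Y$. Every non-empty open subset of $Y$ contains infinitely many disjoint non-empty open sets. It therefore contains non-empty open sets on which $\nu$ is arbitrarily small.

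For each $n<\omega$, take a maximal disjoint family of non-empty open sets $V$ with $\nu(V)\le2^{-n-2}$. This family is countable and has dense union. List it as $\{V_{n,k}:k<\omega\}$, allowing repetitions.

For each non-empty open $B\subseteq Y$, the set
$$O_B=\{g\in\omega^\omega: V_{n,g(n)}\cap B\ne\emptyset\text{ for some }n\}$$
is open. It is dense because for every $n$ some $V_{n,k}$ meets $B$.

If $w(Y)<\operatorname{cov}(\mathcal M)$, then a single $g$ belongs to $O_B$ for all non-empty $B$ in some base of $Y$. The open set $W=\bigcup_nV_{n,g(n)}$ is then dense, and
$$1=\nu(W)\le\sum_{n<\omega}2^{-n-2}=\tfrac12,$$
a contradiction. ∎

## 5. Two remarks

Neither remark is needed for Theorems A and B.

**Other families of functions.** Following [5], call a family $\Phi$ of maps on $X$ *nowhere constant* if on each non-empty open set some member of $\Phi$ is non-constant. The recursion of Section 2 works unchanged if each $f_\alpha$ is chosen from such a family. So every nowhere constant family of continuous real-valued functions has a nowhere constant subfamily of size at most $\hat c(X)$. The inequality can be made strict if there is no $\hat c(X)$-Suslin tree. In particular, Theorem A(1) holds for every crowded space whose points are separated by continuous real-valued functions.

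**The shattering number.** In [6, 3.5] the strict bound is also obtained when $\operatorname{sh}(X)<\kappa=\hat c(X)$. This hypothesis says that there are fewer than $\kappa$ disjoint families of regular open sets such that every non-empty open set meets two members of one of the families.

This case also has a direct proof. For each member $S$ of each family, choose functions whose cozero sets form a maximal disjoint family of non-empty cozero subsets of $S$. By regularity, fewer than $\kappa$ functions are chosen in all. If an open set $U$ meets disjoint members $S$ and $S'$, then some function chosen for $S$ is non-zero somewhere on $U\cap S$ and zero on $U\cap S'$. So the chosen functions give a nowhere constant map.

## Appendix: the classical passage from a tree to a line

We adapt the construction in [8, II.5.13]. Let $T$ be a $\kappa$-Suslin tree. Consider the nodes with fewer than $\kappa$ extensions. The minimal such nodes form an antichain, so by regularity there are fewer than $\kappa$ such nodes in all. Delete them. Every remaining node still has $\kappa$ extensions.

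Let $L$ be the set of maximal chains of $T$. View them as transfinite sequences, and order them lexicographically using any linear order of the nodes. Each cone $[t]=\{b\in L:t\in b\}$ is convex.

Fewer than $\kappa$ chains cover fewer than $\kappa$ nodes. This has two consequences. First, every cone has at least $\kappa$ points and so, being convex, has non-empty interior. Second, every subset of $L$ of size less than $\kappa$ misses some cone. Hence $d(L)\ge\kappa$.

If $a\ne b$ in $L$ and $t\in b\setminus a$, then $[t]$ lies strictly on the same side of $a$ as $b$ does. The cones containing $b$ are nested, so every neighbourhood of $b$ contains a cone. Thus $L$ is crowded. Disjoint cones come from incomparable nodes, so $\hat c(L)\le\kappa$.

Finally, if $\hat c(L)<\kappa$, then Theorem A(1) and Lemma 1 would give $d(L)<\kappa$. So $\hat c(L)=\kappa$, and $L$ is a $\kappa$-Suslin line. ∎
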